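# Griffiths law for the optical conductivity of the disordered Schwinger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-frequency absorption of the bosonized disordered Schwinger model at zero temperature. The Gaussian variational method predicts a conductivity proportional to $\omega^2$, while the nonperturbative functional renormalization group predicts an optical gap. We prove, with a lattice cutoff, that both predictions fail at weak disorder. For every Luttinger parameter $K$, the integrated conductivity lies between two power laws whose exponents are of the order of the inverse disorder strength. At small $K$ the two exponents agree to leading order, which gives the conductivity exponent in closed form. The ground state is a Mott glass with a continuously varying exponent.

## I. Introduction

A Mott glass is an incompressible insulator that absorbs radiation at arbitrarily low frequencies [1]. Its existence in one dimension has been disputed [2]. Chou, Nandkishore and Radzihovsky [3] proposed that it occurs in the disordered Schwinger model [4–6], where charges are bound by a linear potential. Their Gaussian variational method (GVM) gives $\mathrm{Re}\,\sigma\propto\omega^2$ for all parameters. Dupuis [7] then applied the nonperturbative functional renormalization group (FRG) to the same model and found an optical gap. Neither approximation is controlled. What is the actual low-frequency law?

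Here we answer this question at weak disorder by proving upper and lower bounds. For small $K$ they meet, and give

$$
\mathrm{Re}\,\sigma(\omega)\sim\omega^{s},\qquad s-1\simeq c_*\,\frac{\omega_p^3}{8\pi Kv\tilde\Delta},\qquad c_*\approx0.62 . \tag{1}
$$

Here $\omega_p$ is the plasma frequency, $v$ the velocity and $\tilde\Delta$ the backscattering strength of Ref. [3]. The constant $c_*$ is defined in Eq. (8). At any fixed $K$ we show that $s$ is of order $1/\tilde\Delta$. The exponent is understood in the integrated sense of Eq. (6).

The absorption comes from rare regions that tunnel as a whole. This is a Griffiths effect [8]. Related heuristic mechanisms are known for pinned chains without confinement [9] and for many-body localized systems [10]. Our contribution is to identify the optimal region in the confined model and to prove that no other disorder configuration does better.

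Section II defines the model. Section III gives the method and its two main estimates, which are proved in the appendices. Section IV derives the response functions, and Sec. V discusses what remains open.

## II. Model

The bosonized, replicated action of Ref. [3] is

$$
\mathcal S=\frac1{2\pi vK}\sum_a\int_{\tau,x}\!\big[(\partial_\tau\theta_a)^2+v^2(\partial_x\theta_a)^2+\omega_p^2\theta_a^2\big]-\tilde\Delta\sum_{a,b}\int_{x,\tau,\tau'}\!\cos[2\theta_a(\tau,x)-2\theta_b(\tau',x)]. \tag{2}
$$

We implement its ultraviolet length $\alpha$ as a lattice spacing, measure time in units of $\alpha/v$, and set $\phi=2\theta$. Equation (2) is then the disorder average of the path weight $e^{-S/\hbar}$ of the chain

$$
H=-\frac{\hbar^2}{2}\sum_x\partial_{\phi_x}^2+\frac12\phi\cdot A\phi+\sum_x\lambda_x\cos(\phi_x-\beta_x),\qquad A=m^2-\nabla^2 . \tag{3}
$$

The sites are $x=1,\dots,L$, with $\phi_0=\phi_{L+1}=0$. All $\beta_x$ and $\lambda_x$ are independent. The phases are uniform, and $\Pr(\lambda_x>r)=e^{-r^2/2D}$. The parameters are

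$$
\hbar=4\pi K,\quad m=\frac{\omega_p\alpha}{v},\quad D=\frac{2\hbar^2\tilde\Delta\alpha^3}{v^2},\quad \gamma\equiv\frac{m^3\hbar}{D}=\frac{\omega_p^3}{8\pi Kv\tilde\Delta}. \tag{4}
$$

Note that $\alpha$ cancels from $\gamma$.

Let $M=\sum_x\phi_x$ be the polarization, and let $\hbar\omega_k$ be the excitation energies. By the Kubo formula,

$$
N_L(\omega)=\frac{2}{\hbar L}\,\overline{\sum_{0<\omega_k\le\omega}\frac{|M_{k0}|^2}{\omega_k}}\ \propto\ \int_0^\omega\frac{\mathrm{Re}\,\sigma(\nu)}{\nu^2}\,d\nu , \tag{5}
$$

where the bar is the disorder average. We define

$$
s_-=1+\liminf_{\omega\to0}\frac{\ln\limsup_LN_L(\omega)}{\ln\omega},\qquad s_+=1+\limsup_{\omega\to0}\frac{\ln\liminf_LN_L(\omega)}{\ln\omega}. \tag{6}
$$

A law $\mathrm{Re}\,\sigma\sim\omega^s$ gives $s_\pm=s$. The GVM thus predicts $s_\pm=2$, and a gap would give $s_\pm=\infty$.

## III. Optimal Fluctuation Method

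### A. Monotonicity and tilt symmetry

Brackets denote averages over imaginary-time paths in the ground state $\psi$, and a semicolon denotes a covariance. We write $C_{xy}(t)=\langle\phi_x(0);\phi_y(t)\rangle$. Vector inequalities are componentwise. The matrix $G=A^{-1}$ obeys $\sum_yG_{xy}\le m^{-2}$ and $0\le G_{xy}\le Ce^{-\kappa|x-y|}$, with $\kappa=\kappa(m)>0$.

The off-diagonal entries of $A$ are nonpositive, so the path measure is ferromagnetic for every disorder realization. The FKG inequalities [11] therefore apply. Increasing functionals are positively correlated, and their means grow when boundary values are raised or the weight is multiplied by an increasing functional. We use four standard consequences.

1. $C_{xy}(t)\ge0$.
2. If $O^\uparrow\pm O$ and $P^\uparrow\pm P$ are increasing, then $|\langle O;P\rangle|\le\langle O^\uparrow;P^\uparrow\rangle$ [12].
3. The law of $\phi$ lies stochastically between the $\lambda=0$ Gaussian laws shifted by $\pm G\lambda$. Hence $|\phi_x|-(G\lambda)_x$ has a Gaussian upper tail, uniformly in $L$.
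4. The paths form the reversible diffusion $dX=F(X)\,dt+\sqrt\hbar\,dW$, where $F=\hbar\nabla\ln\psi$ satisfies $\partial_yF_x\ge0$ for $y\ne x$. By Kamke's comparison principle [13], a solution that starts below a supersolution with the same forcing stays below it.

We also use the statistical tilt symmetry [14]. A field $-h\cdot\phi$ is removed by the shift $\phi\to\phi+Gh$, which only rotates the uniform phases. So $\overline{C_{xy}(t)}$ does not depend on $h$. Differentiating in $h$ gives, for any equal-time observable $O$,

$$
\frac1\hbar\int_{-\infty}^\infty\! dt\;\mathbb E_\beta\langle\phi_x(t);O\rangle=\sum_yG_{xy}\,\mathbb E_\beta\langle\partial_yO\rangle,\qquad \frac2\hbar\int_0^\infty\! dt\;\mathbb E_\beta C_{xy}(t)=G_{xy}. \tag{7}
$$

Here $\mathbb E_\beta$ averages over the phases **at fixed amplitudes**.

### B. The optimal amplitude

For $\lambda>1$, the potential $U_\lambda(\phi)=\phi^2/2+\lambda\cos\phi$ has two nondegenerate global minima $\pm y$, where $y=\lambda\sin y$ and $0<y<\pi$. Define

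$$
\Sigma(\lambda)=\int_{-y}^{y}\sqrt{2[U_\lambda(\phi)-U_\lambda(y)]}\,d\phi,\qquad c_*=\min_{\lambda>1}\frac{\lambda^2}{2\Sigma(\lambda)} . \tag{8}
$$

The minimum is attained, since $\Sigma\to0$ as $\lambda\to1$ and $\Sigma=O(\sqrt\lambda)$ at infinity. Stars denote values at a minimizer. A hand quadrature gives $\lambda_*\approx2.1$ and $c_*\approx0.62$; no proof uses these numbers.

Let $y_*\chi(t)$ be the instanton of $U_{\lambda_*}$, with $\chi(0)=0$ and $\chi(\infty)=1$. This single profile controls all amplitudes at once.

**Lemma 1.** For all $\lambda\ge0$ and $0\le\xi\le\pi$,

$$
a(\lambda,\xi)\equiv\int_0^\infty\Big[\tfrac12\xi^2\dot\chi^2+U_\lambda(\chi\xi)-U_\lambda(\xi)\Big]dt\le\frac{\lambda^2}{4c_*}.
$$

*Proof.* We have $a=-a_0\xi^2+\lambda\xi q(\xi)$, with $a_0$ a constant and

$$q(\xi)=\int_0^\infty dt\int_{\chi(t)}^1\sin(r\xi)\,dr .$$

The function $q$ is concave on $[0,\pi]$. At the point $(\lambda_*,y_*)$ we have

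$$a=\frac{\Sigma_*}2=\frac{\lambda_*^2}{4c_*},\qquad \partial_\lambda a=\frac{\Sigma'(\lambda_*)}2=\frac{\lambda_*}{2c_*},\qquad\partial_\xi a=0 .$$

The second relation uses the minimality in Eq. (8). The third follows from the instanton equation and an integration by parts. Together they give $y_*q(y_*)=\lambda_*/2c_*$, $a_0y_*^2=\lambda_*^2/4c_*$ and $q'(y_*)=0$. By concavity $q\le q(y_*)$, so $a\le\lambda^2q(y_*)^2/4a_0=\lambda^2/4c_*$. ∎

### C. Bounds on tunneling

The first estimate limits how slowly any sample can relax. It is proved in Appendix A.

**Proposition 1.** Given $m$ and $\eta>0$, there is $\lambda_0>0$ with the following property. For a chain of $n$ sites with arbitrary amplitudes and phases, let $Q=\sum_{x:\lambda_x>\lambda_0}\lambda_x^2$. Then

$$
C_{zz}(t)\le P\exp\Big[-\frac tP\,e^{-(1+\eta)Q/(2c_*m^3\hbar)}\Big],
$$

where $P$ is a power of $2+n+Q$ whose exponent depends only on $m$, $\eta$ and $\hbar$.

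The second estimate shows that slow regions do occur. It is proved in Appendix B.

**Proposition 2.** In each case below there is $c>0$, independent of $\ell$ and $L$, such that for all large $\ell$ and all $z$ farther than $\ell$ from the ends,

$$
\int_{T_\ell}^\infty\overline{C_{zz}(t)}\,dt\ge c\,p^{\ell},\qquad T_\ell=c\,e^{\ell\Sigma_0/\hbar}.
$$

- **(A)** $\hbar$ and $D$ lie below a threshold depending on $m$ and $\eta$. Then $\Sigma_0=(1-\eta)m\Sigma_*$ and $\ln(1/p)=(1+\eta)m^4\lambda_*^2/2D$.
- **(B)** $\hbar\le\hbar_0$ and $D\le1$, with $\hbar_0$ arbitrary. Then $\Sigma_0=1$ and $\ln(1/p)=C(m,\hbar_0)/D$.

## IV. Response Functions

### A. Optical conductivity

**Theorem.** Fix $m>0$ and $\eta>0$.

1. There are $c,D_0>0$ such that $s_-\ge1+(c_*-\eta)\gamma-e^{-c/D}$ for all $D\le D_0$ and all $\hbar$.
2. If $D$ and $\hbar$ lie below a threshold depending only on $m$ and $\eta$, then $s_+\le1+(c_*+\eta)\gamma$.
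3. For every $\hbar_0$ there is $C$ such that $s_+\le1+C\gamma$ for all $\hbar\le\hbar_0$ and $D\le1$.

In particular, $(s_\pm-1)/\gamma\to c_*$ as $K,D\to0$ with $\gamma$ bounded away from zero. This is the meaning of Eq. (1). At any fixed $K$ and small enough $D$, we have $2<s_-\le s_+<\infty$, which excludes both the $\omega^2$ law and a gap.

*Proof.* Introduce the Laplace transform

$$
\hat N(T)=\int e^{-\nu T}dN_L(\nu)=\frac2{\hbar L}\sum_{x,y}\int_T^\infty\overline{C_{xy}(t)}\,dt .
$$

Equation (7) gives $N_L(\infty)\le m^{-2}$. Therefore

$$
N_L(1/T)\le e\hat N(T),\qquad \hat N(T)\le N_L(T^{-1}\ln^2T)+m^{-2}e^{-\ln^2T}. \tag{9}
$$

*Parts 2 and 3.* Since $C_{xy}\ge0$, Proposition 2 gives $\hat N(T_\ell)\ge c'p^\ell$ for large $L$. The $T_\ell$ form a geometric sequence, so Eq. (9) gives $s_+-1\le\hbar\ln(1/p)/\Sigma_0$. Cases A and B yield the two claims, after renaming $\eta$.

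*Part 1.* We first localize the problem. Let $C^B$ be the correlation function of the chain restricted to $B=[z-\ell,z+\ell]\cap[1,L]$, with Dirichlet ends. We claim that

$$
\overline{|C_{zz}(t)-C^B_{zz}(t)|}\le C\ell e^{-\kappa\ell}\quad\text{for all }t. \tag{10}
$$

To see this, clamp $\phi_z$ to $[-\ell,\ell]$. By item 3 of Sec. III A, this costs at most $Ce^{-c\ell^2}$ on average. Then multiply the entries of $A$ that join $B$ to its complement by $r\in[0,1]$. The tools of Sec. III A hold for each $r$, with a smaller $G$.

The $r$-derivative of a clamped moment is its covariance with $\hbar^{-1}\int\phi_x\phi_{x+1}\,dt'$, summed over the cut bonds. We apply item 2 with

$$O^\uparrow=\ell\,[\phi_z(0)+\phi_z(t)],\qquad P^\uparrow=2(\phi_x+\phi_{x+1})\sqrt{\phi_x^2+\phi_{x+1}^2}.$$

Both partial derivatives of $P^\uparrow$ lie between $(\phi_x^2+\phi_{x+1}^2)^{1/2}$ and a constant multiple of it. Equation (7) bounds the averaged result by $C\ell(G_{zx}+G_{z,x+1})$, which proves Eq. (10).

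Now take $\eta$ small and set

$$
\varepsilon=\eta^{-1}e^{-\eta\lambda_0^2/2D},\qquad g=(1-4\eta)c_*\gamma-\frac{4\varepsilon}\kappa,\qquad\ell=\Big\lceil\frac{(g+2)\ln t}\kappa\Big\rceil .
$$

We may assume $g>0$, because $s_-\ge1$ always. Let $\mathcal B$ be the event that $Q>2c_*m^3\hbar(1-2\eta)\ln t$ in the box $B$.

The variables $\lambda_x^2/2D$ are exponential with mean one. Each site therefore contributes a factor at most $1+\varepsilon$ to the mean of $e^{(1-\eta)Q/2D}$. Once $2\varepsilon/\kappa\le\eta$, Markov's inequality gives

$$
\Pr(\mathcal B)\le C\,t^{-(1-3\eta)c_*\gamma+2(g+2)\varepsilon/\kappa}\le Ct^{-g}.
$$

Outside $\mathcal B$, Proposition 1 makes $C_{zz}^B(t)$ smaller than any power of $t$. On $\mathcal B$ we use the sum rule (7), which applies because $\mathcal B$ depends only on the amplitudes. Since $C_{zz}$ decreases in time,

$$
\int_t^{2t}\overline{C_{zz}}\,dt'\le\frac{\hbar}{2m^2}\Pr(\mathcal B)+Ct\,\ell e^{-\kappa\ell}\le Ct^{-g}.
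$$

For $|x-y|\le\ell$ we use $C_{xy}\le(C_{xx}+C_{yy})/2$. For $|x-y|>\ell$ we use Eq. (7) and the decay of $G$. Summing over dyadic time intervals gives $\hat N(T)\le CT^{-g}\ln T$, uniformly in $L$. By Eq. (9), $s_-\ge1+g$. ∎

### B. Compressibility

The density is $\nabla\phi/2\pi$. By Eq. (7), its averaged static response in the bulk is $\hat k^2/[4\pi^2(m^2+\hat k^2)]$, with $\hat k=2\sin(k/2)$. This vanishes as $k\to0$. That incompressibility follows from the tilt symmetry was noted in Ref. [7].

When $1<s_-$ and $s_+<\infty$, the lower bound on $N_L(\omega)$ exceeds the upper bound on $N_L(\omega^j)$ for a large enough $j$. Absorption then survives the thermodynamic limit at arbitrarily small positive frequencies. The ground state is thus a Mott glass, as Ref. [3] proposed.

### C. Mott glass phenomenology

The optimal region has a simple interpretation. Over a length $\ell$, the backscattering has nearly constant phase and amplitude $m^2\lambda_*$. It imitates the massive Schwinger model at vacuum angle $\pi$ [5], which has two degenerate states of opposite electric field. A wall between them crosses the region without stretching a string, so confinement does not forbid the flip.

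Such a region has probability about $\exp(-\ell m^4\lambda_*^2/2D)$ and tunnels at frequency about $\exp(-\ell m\Sigma_*/\hbar)$. Eliminating $\ell$ gives $N\sim\omega^{c_*\gamma}$.

The FRG argument for a gap assumes a self-energy analytic in $\omega^2$ [7]. The singularity found here is a power of order $1/D$, so it is absent at every order in the disorder.

## V. Discussion and Conclusion

At weak disorder, the disordered Schwinger model is a Mott glass with a nonuniversal conductivity exponent. For small $K$ this exponent is $1+c_*\gamma$ to leading order. It can be brought arbitrarily close to any number above one, and the GVM value $2$ is reached only near $\gamma=1/c_*$.

Our results concern the bosonic model at a fixed lattice cutoff, although the limiting exponent does not depend on that cutoff. They control the integrated conductivity and do not resolve logarithmic factors. At $K$ of order one we obtain the order of the exponent but not its sharp constant. We have not treated strong disorder, or the conjecture of Ref. [3] about nonzero temperature.

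## Appendix A: Relaxation bound

The strategy is to bound the drift between two configurations and then couple two diffusions. It is modeled on the proof of the fundamental gap conjecture by Andrews and Clutterbuck, and on its probabilistic version [15]. We replace their Euclidean distance by a componentwise comparison. Below, "polynomial" means bounded by a power of $2+n+Q$.

### 1. Drift inequality

Call a Lipschitz curve $u:[0,\infty)\to[0,\pi]^n$ a *barrier* if $-\ddot u_x+(Au)_x\ge\lambda_x\sin u_x$ in the sense of distributions. Concave kinks are allowed.

**Lemma 2.** For any barrier, $F(\phi+2u(t))-F(\phi)\le2\dot u(t^+)$ for all $\phi$ and $t$.

*Proof.* It suffices to take $t=0$. Let $V$ be the pinning potential, and let $X$ be a path from $\phi$ to $0$ in time $T$. Shifting $X$ by $2u$ changes the action by a constant plus $-2\dot u(0^+)\cdot\phi+\mathcal I[X]$, where

$$
\mathcal I[X]=\int_0^T\big[2(-\ddot u+Au)\cdot X+V(X+2u)-V(X)\big]dt .
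$$

Since $\partial_xV(X+2u)-\partial_xV(X)\ge-2\lambda_x\sin u_x$, the functional $\mathcal I$ is increasing. By FKG, the mean of $e^{-\mathcal I/\hbar}$ decreases with $\phi$.

As $T\to\infty$, the ratio of the shifted and unshifted heat kernels becomes proportional to $\psi(\phi+2u(0))/\psi(\phi)$. Hence this ratio, multiplied by $e^{-2\dot u(0^+)\cdot\phi/\hbar}$, is decreasing in $\phi$. Taking the logarithmic gradient proves the lemma. ∎

### 2. Two barriers

Choose $\lambda_0$ so that $\mu^2=m^2-\lambda_0$ obeys $(1+\eta)\mu^3\ge m^3$. Put $A'=A-\lambda_0$ and $\lambda'_x=\lambda_x\mathbf 1(\lambda_x>\lambda_0)$. Since $\sin u\le u$, a barrier for $(A',\lambda')$ is also a barrier for $(A,\lambda)$.

With $\epsilon=\mu^2/n$, let $\bar u$ minimize

$$
\mathcal U(u)=\tfrac12u\cdot A'u+\sum_x(\lambda_x'\cos u_x-\epsilon u_x)
$$

on $[0,\pi]^n$. The derivative $\partial_x\mathcal U$ is negative at $u_x=0$ and positive at $u_x=\pi$. Hence $A'\bar u=\lambda'\sin\bar u+\epsilon$, and $\epsilon/(2+\mu^2)\le\bar u_x<\pi$.

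*Rising barrier.* Minimize

$$\mathcal A=\int_0^T\big[\tfrac12|\dot u|^2+\mathcal U(u)-\mathcal U(\bar u)+1\big]dt$$

over $T$ and over paths in the cube from $0$ to $\bar u$. The function $\mathcal U$ is submodular, so replacing $u$ by $\min(u,\bar u)$ does not increase $\mathcal A$. Thus there is a minimizer $u^\uparrow\le\bar u$. Upward variations give the barrier inequality. Continuing the path by the constant $\bar u$ adds only a concave kink.

Varying the time parametrization gives $\frac12|\dot u^\uparrow|^2=\mathcal U(u^\uparrow)-\mathcal U(\bar u)+1$. Consequently $\int|\dot u^\uparrow|^2dt=\mathcal A\ge2T$, and both $\sup|\dot u^\uparrow|$ and $1/\mathcal A$ are polynomial.

To bound $\mathcal A$, use the trial path $\chi(\mu t)\bar u$. From $\bar u\cdot A'\bar u\ge\mu^2|\bar u|^2$ we get

$$
\int_0^\infty\big[\tfrac12|\dot u|^2+\mathcal U(u)-\mathcal U(\bar u)\big]dt\le\mu\sum_xa(\lambda_x'/\mu^2,\bar u_x)+C .
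$$

The integrand is nonnegative and $\chi$ converges exponentially. We can therefore finish the path by a straight segment after a logarithmic time. Lemma 1 then gives

$$
\mathcal A\le\frac{Q}{4c_*\mu^3}+O\big(\ln(2+n+Q)\big). \tag{A1}
$$

*Falling barrier.* Let $\vartheta(t)=1+(\pi/\min_x\bar u_x)\,e^{-t\sqrt{\epsilon/2\pi}}$. The curve $\min(\pi,\vartheta\bar u)$ satisfies the barrier inequality with margin $\epsilon/2$. Where $\vartheta\bar u_x<\pi$, this follows from $\vartheta\sin\bar u_x\ge\sin\vartheta\bar u_x$ and $\ddot\vartheta\,\bar u_x\le\vartheta\epsilon/2$. Elsewhere it follows from $\mu^2\pi\ge\epsilon$.

With $\delta=\epsilon/[2(3+\mu^2+\sqrt Q)]$, the curve

$$u^\downarrow=\min(\pi,\vartheta\bar u)-\delta(1-e^{-t})$$

is therefore still a barrier. It starts at $\pi$ with velocity $-\delta$, and it lies below $\bar u$ at a polynomial time $T'$. In particular, Lemma 2 gives

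$$
F(\phi+2\pi)-F(\phi)\le-2\delta. \tag{A2}
$$

### 3. Coupling

Take two copies of the diffusion with $X'\le X+2\pi$. Drive them with the same noise for a time $T'$. By Lemma 2, $X+2u^\downarrow$ is a supersolution, so afterwards $X'\le X+2\bar u$.

During the next interval, of length $T$, consider giving $X'$ the extra velocity $-4\dot u^\uparrow(T-t)$. Then $X+2u^\uparrow(T-t)$ is a supersolution, so the interval ends with $X'\le X$. This extra velocity is a shift of $W$ with Cameron–Martin norm $d=4\sqrt{\mathcal A/\hbar}$.

Let $\zeta$ and $\zeta'$ be the standard normal components of the two noises along this shift. We take all other components equal, and couple these two as follows. Fix $0<r\le1$. The normal law contains a uniform component on $[-d/2,d/2+r)$ with density $(2\pi)^{-1/2}e^{-(d/2+r)^2/2}$. On that component set $\zeta'=\zeta-r$ modulo the length $d+r$. Otherwise set $\zeta'=\zeta$.

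Both noises are then Brownian, and $\zeta'-\zeta\in\{d,0,-r\}$. Choose $r\le1/d$, with $1/r$ polynomial, so small that $4r\sup|\dot u^\uparrow|/d\le2\delta$. By Eq. (A2), the outcomes $0$ and $-r$ preserve $X'\le X+2\pi$. The outcome $d$ gives $X'\le X$, and its probability is

$$p_0\ge c\,re^{-d^2/8}=c\,re^{-2\mathcal A/\hbar}.$$

Repeat this round until it succeeds, and use equal noises afterwards. For $t\ge j(T+T')$, the function $f(\phi)=\mathbb E[X_z(t)\mid X(0)=\phi]$ then obeys $f(\phi')-f(\phi)\le2\pi(1-p_0)^j$ whenever $\phi'\le\phi+2\pi$. Chaining this bound gives

$$|f(\phi')-f(\phi)|\le(2\pi+\|\phi'-\phi\|_\infty)(1-p_0)^j .$$

Finally, $C_{zz}(2t)$ is the variance of $f$. Item 3 of Sec. III A and Eq. (A1) complete the proof of Proposition 1. ∎

## Appendix B: Resonant regions

Making all phases nearly equal is not enough. Their residual randomness acts as a random field and would break a long region into domains. We therefore tune the phases one at a time, and check by a Peierls argument that the region stays rigid. As in Ding and Zhuang's treatment of random fields [16], the contour estimate rests on comparing the energies of modified systems.

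Relabel the sites so that the region is $R=\{1,\dots,\ell\}$ and contains $z$. Fix a small $\rho>0$, and then a much smaller $b>0$. Until the last paragraph, $C$ and $c$ may depend on $m$, $\rho$ and $\hbar_0$, but not on $b$, $\ell$ or $\hbar$.

### 1. Environment and single sites

Let $e_L(u)$ be the ground-state energy of the sites to the left of $R$, including the bond to $\phi_1$ frozen at $u$. Let $G^L$ be the matrix $G$ for those sites. The Hellmann–Feynman and Ehrenfest identities give

$$
|e_L'(u)-k_Lu|\le\sum_xG^L_{0x}\lambda_x,\qquad k_L=1-G^L_{00}\in(0,1). \tag{B1}
$$

We require this sum, and its counterpart on the right, to be at most $b$. The weights decay exponentially, so the probability of this event is bounded below uniformly in $L$ and $\ell$.

Set $m_1^2=m^2+k_L$, $m_\ell^2=m^2+k_R$, and $m_x=m$ otherwise. Define

$$h_x=-\tfrac{\hbar^2}2\partial^2+\tfrac12m_x^2\phi^2+\lambda_x\cos(\phi-\beta_x).$$

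In $R$ we require $|\beta_x|\le b$, together with the following choices.

- **Case A.** Take $\lambda_x\in[m_x^2\lambda_*,m_x^2\lambda_*+b]$, with $\hbar$ small given $b$. Set $y=y_*$, $w=m^2[U_{\lambda_*}(\phi)-U_{\lambda_*}(y)]$ and $T_0=1$.
- **Case B.** Take all $\lambda_x$ above a large threshold depending on $b$ and $\hbar_0$. Set $y=\pi$, $w=b^{-1}(1+\cos\phi)+\frac{m^2}4(\phi^2-\pi^2)_+$ and $T_0=b^{-1/2}$.

In both cases $w\ge c(|\phi|-y)^2$. For an interval $I\subset R$, define

$$
H^0_I=\sum_{x\in I}h_x+\tfrac12\sum_{x,x+1\in I}(\phi_{x+1}-\phi_x)^2,\qquad H_I^\pm=H_I^0+(\phi_{\min I}\mp y)^2+(\phi_{\max I}\mp y)^2 .
$$

Call their ground-state energies $E_I^0$ and $E_I^\pm$. Under joining adjacent intervals, $E^0$ is superadditive and $E^\pm$ is subadditive.

There are numbers $e_x$ such that

$$
h_x-w\ge e_x-Cb,\qquad E^\pm_{\{x\}}=e_x\pm m_x^2y\beta_x+O(b^2). \tag{B2}
$$

In case A, this follows from the classical limit and the nondegeneracy of the minima.

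In case B, let $k=-\frac{\hbar^2}2\partial^2+\lambda[1+\cos(\phi-\beta)]$. The bottom of its spectrum satisfies $0\le k_0\le\hbar\sqrt\lambda/2$. Splitting off a fraction $J/\lambda$ of $k$, for any $J<\lambda$, gives

$$k-k_0\ge J[1+\cos(\phi-\beta)]-J\hbar/(2\sqrt\lambda).$$

Conversely, the periodic ground state can be cut off around any one well at an energy cost that vanishes as $\lambda\to\infty$. So for any continuous confining $V$, the quantity $\inf\mathrm{spec}(k+V)-k_0$ tends to the minimum of $V$ over the wells, uniformly in $\hbar\le\hbar_0$ and $\beta$. This gives Eq. (B2).

### 2. Peierls estimate

Call $I$ *$\nu$-balanced* if $E^\pm_J\le E^0_J+\nu$ for both signs and all subintervals $J\subset I$. For $X\subset I$, let $\mathcal W_X$ be the sum of $w(\phi_x)$ over $x\in X$, plus all bond and end terms in $I$ that touch $X$.

If $I$ is $\sqrt b$-balanced, then each of $H=H_I^0,H_I^\pm$, with ground-state energy $E$, obeys

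$$
H-E\ge\mathcal W_X-C\sqrt b\,|X|. \tag{B3}
$$

Indeed, subtracting $\mathcal W_X$ leaves the decoupled sites of $X$ and at most $|X|+1$ intervals. By balance and Eq. (B2), each piece has energy at least its $E^\pm$ minus $C\sqrt b$. Subadditivity then gives Eq. (B3).

We will only need the weaker inequality

$$
H-E\ge(1-\rho)\mathcal W_X-Cb^{1/4}|X|. \tag{B4}
$$

Divide spacetime into cells $(x,j)$, where $x\in I$ and $t\in[jT_0,(j+1)T_0]$. A cell is *good with sign $\pm$* if $\phi_x$ and $\phi_{x+1}$ stay within $\rho$ of $\pm y$ throughout. We omit $x+1$ if it lies outside $I$. For $H_I^\pm$, end cells count as good only with the matching sign. Good cells that share a side have equal signs.

**Lemma 3.** Assume Eq. (B4), and put $\delta_0=e^{-cT_0/\hbar}$. Then $\langle\phi_x^4\rangle\le C$ on $I$, and the following hold.

- (a) Two given cells in one row are good with equal signs, except with probability $C\delta_0$.
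- (b) Two given cells in one column, $j$ rows apart, are good with equal signs, except with probability $C\delta_0+C(j+1)e^{-|I|\Sigma_0/\hbar}$.

In both cases the choice of parameters allows us to assume $\delta_0\le b^4$.

*Proof.* Evaluating Eq. (B4) in the state $\phi_x\psi$ gives $\langle\phi_x^2w(\phi_x)\rangle\le C+C\langle\phi_x^2\rangle$. This bounds the fourth moment.

*Bad cells are rare.* Call a cell *fast* if one of its fields moves by more than $\rho/2$ within a time $1/T_0$. A bad cell that is not fast satisfies $\int\mathcal W_{\{x,x+1\}}dt\ge cT_0$. This is because either a field stays $\rho/2$ away from the wells for a time $1/T_0$, or some field occupies a wrong well throughout.

Let $\Gamma$ be a finite set of cells. We apply the Feynman–Kac formula and bound the operator norm of each time slice by Eq. (B4). This gives

$$
\Big\langle\exp\Big(\frac1{4\hbar}\sum_{\Gamma}\int\mathcal W_{\{x,x+1\}}\,dt\Big)\Big\rangle\le e^{Cb^{1/4}T_0|\Gamma|/\hbar}.
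$$

For fast cells we use reversibility. Each increment of $\phi$ is $\sqrt\hbar/2$ times the difference of increments of a forward and a backward Brownian motion [17]. Each of these motions has independent components. It makes a fast move in a given cell with probability at most $CT_0^2e^{-cT_0/\hbar}$. Such moves are independent among cells whose columns have the same parity.

We now sum over the assignments of the cells to these alternatives. Since $T_0/\hbar$ is large, we obtain

$$
\Pr(\text{all cells of }\Gamma\text{ are bad})\le\delta_0^{|\Gamma|}. \tag{B5}
$$

*Geometry.* Group the bad cells into clusters connected through sides or corners. At most $C^N$ clusters of size $N$ contain a given cell, so all clusters are almost surely finite. Each side-connected component of the complement of a cluster borders it along a side-connected set of good cells [18]. Each component therefore carries a sign.

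If two good cells have opposite signs, some cluster $\Gamma$ on the segment between them separates them into components of opposite signs. If one of these components is finite, then $\Gamma$ comes within distance $|\Gamma|$ of one of the two cells. By Eq. (B5), such events have total probability at most $C\delta_0$.

Otherwise $\Gamma$ spans the strip, with opposite signs above and below it. We call such a cluster *flipping*. It has $|\Gamma|\ge|I|$, which proves (a). In case B it also proves (b), since $C\delta_0\le e^{-1/\hbar}$.

*The sharp rate in case A.* Let $\Phi'=(1-\rho)\sqrt{2w}$ on $[-y,y]$, and $\Phi'=0$ elsewhere. For any $\sigma_{xj}\in\{0,\pm1\}$,

$$
\Big\langle\exp\frac1\hbar\sum_\Gamma\sigma_{xj}\big[\Phi(\phi_x(j+1))-\Phi(\phi_x(j))\big]\Big\rangle\le e^{Cb^{1/4}|\Gamma|/\hbar}.
$$

This is Davies' method [19]. In slice $j$, the semigroup is conjugated by the exponential of $\Phi_j=\sum_x\sigma_{xj}\Phi(\phi_x)$ divided by $\hbar$. The real part of the conjugated $H-E$ is $H-E-\frac12|\nabla\Phi_j|^2$, which Eq. (B4) bounds below.

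In every column, a flipping cluster contains a run of cells between good cells of opposite signs. Across this run $\Phi$ changes by at least $m\Sigma_*-O(\rho)$. Hence a given $\Gamma$ is a flipping cluster with probability at most

$$3^{|\Gamma|}\exp\big\{-\big[|I|(m\Sigma_*-O(\rho))-Cb^{1/4}|\Gamma|\big]/\hbar\big\}.$$

Take the geometric mean of this bound and Eq. (B5), with weights $1-\rho$ and $\rho$. For small $b$, and then small $\hbar$, the factor that depends on $|\Gamma|$ is summable over clusters. Choosing $\rho$ small given $\eta$ proves (b). ∎

### 3. Tuning the phases

Let $I$ be $\sqrt b$-balanced, and put $d_x=|\phi_x|-y$. In the ground states of $H_I^0$ and $H_I^\pm$,

$$
\langle d_x^2\rangle\le Cb^{5/4}. \tag{B6}
$$

In case B, Eq. (B4) gives $\langle w\rangle\le Cb^{1/4}$, and $w\ge cd_x^2/b$ on good cells. Bad cells contribute at most $C\sqrt{\delta_0}$.

In case A, let $U$ be the total potential. We apply the sum rule $\sum_k\omega_k|O_{k0}|^2=\frac\hbar2\langle|\nabla O|^2\rangle$ to $\phi_x$ and to $\partial_xU$. Since $|(\partial_xU)_{k0}|=\omega_k^2|(\phi_x)_{k0}|$ and $\omega^4\le\omega+\omega^5$, it gives $\langle(\partial_xU)^2\rangle\le C\hbar$. When the cells at and next to $x$ are good, convexity of the wells implies

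$$(n_x+c)|d_x|\le\sum_{x'\sim x}|d_{x'}|+|\partial_xU|+Cb,$$

where $n_x$ is the number of neighbors of $x$ in $I$. Taking $L^2$ norms and maximizing over $x$ gives $\|d_x\|_2\le C(b+\sqrt\hbar+\delta_0^{1/4})$. This proves Eq. (B6).

Together with Lemma 3(a), Eq. (B6) gives $\langle(\phi_x\mp y)^2\rangle\le Cb^{5/4}$ under $H_I^\pm$. If $I$ splits into intervals $J$ and $J'$, we then have

$$
E_I^\pm=E_J^\pm+E_{J'}^\pm+O(b^{5/4}),\qquad \min_\pm E_I^\pm\le E_I^0+Cb^{5/4}. \tag{B7}
$$

For the first relation, use the ground state of $H_I^\pm$ as a trial state for $H_J^\pm+H_{J'}^\pm$. For the second, split the ground state of $H_I^0$ by a smooth partition $j_+^2+j_-^2=1$ in the variable $\phi_{\min I}$, with $j_\pm=1$ for $\pm\phi_{\min I}\ge y/2$. The localization error is $O(\delta_0)$. The two ends have the same sign except with probability $C\delta_0$.

Write $f_I=E_I^+-E_I^-$, with $f_\emptyset=0$. We impose the following rule on the phases:

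$$
\beta_n\in[b/2,b]\ \text{ if }f_{[1,n-1]}\le0,\qquad\beta_n\in[-b,-b/2]\ \text{ otherwise}.
$$

It is obeyed on all of $R$ with probability $(b/4\pi)^\ell$. With $C_1=3(m^2+1)y$, we show by induction that $|f_{[1,n]}|\le C_1b$ and that $[1,n]$ is $3C_1b$-balanced.

Suppose this holds up to $n-1$. Subadditivity of $E^\pm$, superadditivity of $E^0$ and Eq. (B2) show that $[1,n]$ is $Cb$-balanced, hence $\sqrt b$-balanced. So Eq. (B7) applies and gives

$$f_{[1,n]}=f_{[1,n-1]}+2m_n^2y\beta_n+O(b^{5/4}).$$

The rule makes the increment oppose $f_{[1,n-1]}$, so $|f_{[1,n]}|\le C_1b$. The first relation in Eq. (B7) now gives $|f_J|\le2C_1b+O(b^{5/4})$ for every interval $J\subset[1,n]$. The second restores the balance constant $3C_1b$, which closes the induction.

### 4. Slow response

Return to the full chain, and add a field $-h\phi_z$ with $|h|\le b^{1/4}$. Call the result $H(h)$, with ground-state energy $E(h)$. Put $E_1=e_L(0)+e_R(0)+E^0_R$.

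We bound the two outer parts below by $e_L(\phi_1)$ and $e_R(\phi_\ell)$. By Eq. (B1), this leaves $H_R^0$ plus terms of size at most $(|h|+Cb)|\phi_x|$ at the sites $x=1,z,\ell$. Using $|\phi|\le C+w$ and Eq. (B3), we obtain

$$
H(h)-E_1\ge(1-|h|-Cb)(H_R^0-E_R^0)-C(|h|+b).
$$

For an upper bound, take the ground state of $H_R^\pm$ times the outer ground states at $u=\pm y$. By Eq. (B6) and balance,

$$
E(h)\le E_1-y|h|+C\sqrt b .
$$

These two bounds show that $H(h)$ satisfies Eq. (B4) on $R$. Since $E(h)$ is concave, they also give $\pm\langle\phi_z\rangle\ge y-Cb^{1/4}$ at $h=\pm b^{1/4}$.

By Lemma 3(b), $\langle\phi_z(0)\phi_z(t)\rangle$ lies between $3y^2/4$ and $2y^2$ for $t\le2T_\ell$, provided the prefactor in $T_\ell$ is small. Whenever $|\langle\phi_z\rangle|\le y/2$, we therefore have $y^2/2\le C_{zz}(t)\le2y^2$ on this time range. For those $h$,

$$
\frac2\hbar\int_{T_\ell}^\infty C_{zz}\,dt\ \ge\ \frac15\cdot\frac2\hbar\int_0^\infty C_{zz}\,dt=\frac15\,\partial_h\langle\phi_z\rangle .
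$$

The integral of the left side over $|h|\le b^{1/4}$ is thus at least $y/5$.

Now average over the disorder. We have $C_{zz}\ge0$ in every sample, and $\overline{C_{zz}}$ does not depend on $h$. So $\int_{T_\ell}^\infty\overline{C_{zz}}\,dt$ is at least a constant times the probability of our conditions.

Each interior site costs $b/4\pi$ times the probability of its amplitude condition. The negative logarithm of this cost is $m^4\lambda_*^2/2D+O(1)$ in case A, and at most $C/D$ in case B. The end sites and the environment cost a factor independent of $\ell$. This proves Proposition 2. ∎

## References

[1] E. Orignac, T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. **83**, 2378 (1999); T. Giamarchi, P. Le Doussal and E. Orignac, Phys. Rev. B **64**, 245119 (2001).

[2] T. Nattermann, A. Petković, Z. Ristivojevic and F. Schütze, Phys. Rev. Lett. **99**, 186402 (2007).

[3] Y.-Z. Chou, R. M. Nandkishore and L. Radzihovsky, Phys. Rev. B **97**, 184205 (2018).

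[4] J. Schwinger, Phys. Rev. **128**, 2425 (1962).

[5] S. Coleman, Ann. Phys. **101**, 239 (1976).

[6] R. M. Nandkishore and S. L. Sondhi, Phys. Rev. X **7**, 041021 (2017).

[7] N. Dupuis, arXiv:2001.05682. See also R. Daviet and N. Dupuis, arXiv:2007.02993.

[8] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969); B. M. McCoy, Phys. Rev. Lett. **23**, 383 (1969).

[9] M. M. Fogler, Phys. Rev. Lett. **88**, 186402 (2002).

[10] S. Gopalakrishnan *et al.*, Phys. Rev. B **92**, 104202 (2015).

[11] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); C. J. Preston, Commun. Math. Phys. **36**, 233 (1974); B. Simon, *Functional Integration and Quantum Physics* (Academic, 1979).

[12] C. M. Newman, Commun. Math. Phys. **74**, 119 (1980).

[13] H. L. Smith, *Monotone Dynamical Systems* (AMS, 1995).

[14] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).

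[15] B. Andrews and J. Clutterbuck, J. Amer. Math. Soc. **24**, 899 (2011); F. Gong, H. Li and D. Luo, arXiv:1303.2459.

[16] J. Ding and Z. Zhuang, arXiv:2110.04531.

[17] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[18] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[19] E. B. Davies, Amer. J. Math. **109**, 319 (1987).
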